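\documentclass[11pt, leqno]{article}
\usepackage{amsfonts,latexsym,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\small

\title{\bf Sharp estimates for a parameter in the slicing problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Giannopoulos, Paouris and Vritsiou reduced the slicing problem to upper bounds for $I_1(K,Z_q^{\circ}(K))=\int_K\|\langle\cdot,x\rangle\|_{L_q(K)}dx$, and suggested that this parameter is $O(\sqrt{qn}L_K^2)$ for isotropic convex bodies $K$ in $\R^n$. We show that this holds for all $K$ precisely when $q=O(n/\log^2n)$, and that it holds for all $2\ls q\ls n$ in the class of bodies with small diameter to which their reduction leads. For $2\ls q\ls cn/\log^2n$ we obtain the asymptotic formula
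$$I_1(K,Z_q^{\circ}(K))=\Big(1+O\big(\sqrt{q\log n/n}\big)\Big)\,\|g\|_q\,\sqrt n\,L_K^2,$$
uniformly in $K$, where $g$ is a standard Gaussian random variable.
\end{abstract}

\section{Introduction}

Let $K$ be an isotropic convex body in $\R^n$. Thus $K$ has volume $1$ and barycenter $0$, and all the functionals $\langle\cdot,\theta\rangle$, $\theta\in S^{n-1}$, have the same norm $L_K$ in $L_2(K)$. Bourgain's slicing problem asked whether the largest value $L_n$ of $L_K$ stays bounded as $n\to\infty$. Giannopoulos, Paouris and Vritsiou \cite{GPV} approached it through the parameter
\begin{equation}
I_1(K,Z_q^{\circ}(K))=\int_K\Big(\int_K|\langle x,y\rangle|^qdy\Big)^{1/q}dx .
\end{equation}
Their main theorem concerns bodies of large dimension whose covering numbers satisfy a regularity condition with a constant $\kappa$. It states that if $2\ls q\ls\rho^2n$ and $I_1(K,Z_q^{\circ}(K))\ls\rho nL_K^2$, for a suitable absolute constant $\rho$, then
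\begin{equation}\label{eq:GPV}
L_K^2\ls C\kappa\sqrt{n/q}\,\log^2n\,\max\Big\{1,\frac{I_1(K,Z_q^{\circ}(K))}{\sqrt{qn}L_K^2}\Big\}.
\end{equation}
They also showed that, in order to bound $L_n$, one only needs bodies of small diameter, whose radius satisfies $R(K)\ls\gamma\sqrt nL_K$ with $\gamma\simeq1$. The general bound available to them was $I_1(K,Z_q^{\circ}(K))\ls Cq\sqrt nL_K^2$. They suggested that
\begin{equation}\label{eq:conj}
I_1(K,Z_q^{\circ}(K))\ls C\sqrt{qn}\,L_K^2,
\end{equation}
at least for $q\ll\sqrt n$. This would remove the maximum from (\ref{eq:GPV}).

The slicing problem has since been solved by Klartag and Lehec \cite{KL}, using a bound of Guan \cite{Guan}, and the preprint \cite{OAI} announces that simplices maximize $L_K$. These results do not determine the parameter on which (\ref{eq:GPV}) depends. In this article we find the exact range of validity of (\ref{eq:conj}), and we strengthen it to an asymptotic equality. We write $m_q=(\E|g|^q)^{1/q}\simeq\sqrt q$, where $g$ is a standard Gaussian random variable.

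\begin{theorem}\label{th:1}
Let $K$ be an isotropic convex body in $\R^n$. For every $2\ls q\ls n$,
\begin{equation}
I_1(K,Z_q^{\circ}(K))\ls C\big(\sqrt{qn}+q\log n\big)L_K^2 .
\end{equation}
If $2\ls q\ls cn/\log^2n$, then
\begin{equation}\label{eq:asym}
\left|\frac{I_1(K,Z_q^{\circ}(K))}{m_q\sqrt nL_K^2}-1\right|\ls C\sqrt{\frac{q\log n}{n}} .
\end{equation}
\end{theorem}

Our second result gives the optimal dependence on the diameter. Let ${\cal K}_n(\gamma)$ be the class of isotropic convex bodies in $\R^n$ with $R(K)\ls\gamma\sqrt nL_K$. For $\gamma=2$ it contains the Euclidean ball of volume $1$, and for $\gamma=2\sqrt n$ it contains all isotropic convex bodies.

\begin{theorem}\label{th:2}
For all $2\ls q\ls n$ and $2\ls\gamma\ls2\sqrt n$,
\begin{equation}\label{eq:sup}
\sup_{K\in{\cal K}_n(\gamma)}\frac{I_1(K,Z_q^{\circ}(K))}{L_K^2}\simeq\sqrt{qn}+q\log\gamma .
\end{equation}
Moreover, if $K\in{\cal K}_n(\gamma)$ and $q\ls cn/\log^2\gamma$, then the left hand side of $(\ref{eq:asym})$ is at most $C\sqrt{(q/n)\log(\gamma n/q)}$.
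\end{theorem}

Taking $\gamma=2\sqrt n$, we see that (\ref{eq:conj}) is false when $q\gg n/\log^2n$, and that the range of (\ref{eq:asym}) is optimal up to the value of $c$. Taking $\gamma\simeq1$, we get (\ref{eq:conj}) for all $2\ls q\ls n$ in the class that matters for the reduction. We stress that no new bound for $L_n$ is claimed. The slicing theorem is one of our tools, as is the recent solution of the Kannan--Lov\'asz--Simonovits conjecture.

\smallskip

Earlier estimates for $I_1(K,Z_q^{\circ}(K))$ replace the outer integral by a Gaussian one. Skarmogiannis \cite{Sk} proved (\ref{eq:conj}) up to a power of $\log n$ in this way, using a comparison of the type found by Eldan and Lehec \cite{EL} and E.~Milman's bound \cite{EM} for the mean width of the centroid body $Z_q(K)$. For $q=n$, the bound $Cn\log n\,L_K^2$ is contained in the work of Bizeul \cite{Biz}. The closest results that we know are due to Brazitikos \cite[Corollary 1.3 and Theorem 7.1]{Br}: a refined Gaussian comparison, and sharp bounds for the mean width and the covering numbers of $Z_q(K)$. The best that we can extract from them is
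\begin{equation}
I_1(K,Z_q^{\circ}(K))\ls C\min\big\{\sqrt{qn\log q}+q\log n,\ \sqrt{qn}+q\log q\log n\big\}L_K^2,
\end{equation}
where the second bound uses Dudley's inequality and \cite{EL}. This gives (\ref{eq:conj}) for $q\ls n/\log^4n$, with an unspecified constant. For fixed $q$, the constant $m_q$ in (\ref{eq:asym}) is the one predicted by the central limit theorem for the inner product of two independent log-concave vectors (see \cite{Liu}).

\smallskip

We will work with two unrelated measures; the notation is explained in Section 2.

\begin{theorem}\label{th:3}
Let $\mu,\nu$ be isotropic log-concave measures on $\R^n$, let $2\ls q\ls n$, and set $\ell=\log\big(e+\sqrt n\,R(Z_q(\nu))/q\big)$. Then:
\begin{enumerate}
\item[{\rm (i)}] $I_1(\mu,Z_q^{\circ}(\nu))\ls C(\sqrt{qn}+q\ell)$.
\item[{\rm (ii)}] If $q\ell^2\ls cn$, then $\big|I_1(\mu,Z_q^{\circ}(\nu))-m_q\sqrt n\big|\ls Cq\sqrt{\ell}$.
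\end{enumerate}
\end{theorem}

The proof makes no comparison of $\mu$ with a Gaussian measure. As in \cite{EL}, we represent a random vector $X$ with law $\mu$ as the endpoint of a martingale. We then use this martingale to steer Eldan's stochastic localization \cite{El} of the other measure $\nu$. The outcome is a random measure with barycenter $b$, proportional to $\exp(\langle\xi,y\rangle-\frac12\langle Q(y-b),y-b\rangle)\,d\nu(y)$, in which $\xi$ is very close to $\sqrt{q/n}\,X$. The logarithm of its normalizing constant turns out to be a supermartingale. After removing the Gaussian factor, we obtain a sharp bound for the Laplace transform of $\nu$ near $\xi$.

Section 3 contains the deterministic estimates, including this removal. The two processes are constructed in Section 4. Theorems \ref{th:3} and \ref{th:1} are proved in Section 5, and Theorem \ref{th:2} in Section 6.

\section{Notation and preliminaries}

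We write $|\cdot|$ for both the Euclidean norm and volume, and $R(K)=\max_{x\in K}|x|$. For matrices, $\|\cdot\|$ and $\|\cdot\|_{\HS}$ are the operator and Hilbert--Schmidt norms, and $\preceq$ is the positive semidefinite order. Positive absolute constants are denoted by $c,C,C_1,\ldots$ and need not be the same at each occurrence, while $\beta_1,\beta_2,c_0$ are fixed once they are introduced. The notation $a\simeq b$ stands for $ca\ls b\ls Ca$. The function $\log_+u=\log\max\{u,1\}$ is $1$-Lipschitz on $\R$.

The relative entropy $D(\rho\|\nu)=\int\log\frac{d\rho}{d\nu}\,d\rho$ does not increase when we pass to marginals, and Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
\int\varphi\,d\rho\ls D(\rho\|\nu)+\log\int e^{\varphi}d\nu .
\end{equation}

\subsection{Log-concave measures and $L_q$-centroid bodies}

By a log-concave measure we mean a probability measure with a log-concave density. It is isotropic if it is centered and its covariance matrix is $I$. We use the following classical facts (see \cite{BGVV}, and \cite{BL}, \cite{Bor} for the last assertions of (a) and (c) respectively).
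\begin{enumerate}
\item[(a)] Marginals of log-concave functions are log-concave (Pr\'ekopa). If $Q$ is positive definite and a density is the product of $e^{-\langle Qy,y\rangle/2}$ with a log-concave function, then its covariance matrix is $\preceq Q^{-1}$ (Brascamp--Lieb).
\item[(b)] If $Y$ is log-concave, then $(\E\|Y\|^q)^{1/q}\ls C\frac qs(\E\|Y\|^s)^{1/s}$ for every seminorm and all $1\ls s\ls q$ (Borell).
\item[(c)] A real log-concave variable $\zeta$ with mean $m$ and variance $s^2$ has density at most $Cs^{-1}e^{-c|w-m|/s}$ at $w$, and ${\mathbb P}(\zeta>m)\gr1/e$. The function $t\mapsto\E[\zeta^t{\bf 1}_{\{\zeta>0\}}]/\Gamma(t+1)$ is log-concave on $(-1,\infty)$.
\end{enumerate}

The $L_q$-centroid body $Z_q(\nu)$ is defined by its support function $h_{Z_q(\nu)}(x)=\|\langle x,\cdot\rangle\|_{L_q(\nu)}$. We set
$$I_1(\mu,Z_q^{\circ}(\nu))=\int h_{Z_q(\nu)}\,d\mu,\qquad\Lambda_\nu(\theta)=\log\int e^{\langle\theta,y\rangle}d\nu(y).$$
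Note that $\Lambda_\nu\gr0$ when $\nu$ is centered. If $\nu$ is isotropic and log-concave and $2\ls q\ls n$, then
\begin{equation}\label{eq:radius}
c\sqrt q\ls R(Z_q(\nu))\ls Cq .
\end{equation}
The upper bound follows from (b). The lower bound holds because the average of $h_{Z_q(\nu)}^q$ over the sphere is at least $(c\sqrt{q/n})^q\int|y|^qd\nu\gr(c\sqrt q)^q$.

If $K$ is an isotropic convex body, then $L_K\gr c$ and $R(K)\ls(n+1)L_K$. The uniform measure $\mu_K$ on $K/L_K$ is isotropic, $Z_q(K)=L_KZ_q(\mu_K)$, and
\begin{equation}\label{eq:scale}
I_1(K,Z_q^{\circ}(K))=L_K^2\,I_1(\mu_K,Z_q^{\circ}(\mu_K)).
\end{equation}
Also, $Z_n(K)\supseteq cK$, so (b) gives $Z_q(K)\supseteq c\frac qnK$ for $q\ls n$.

\subsection{Three dimension-free estimates}

The slicing theorem \cite{KL}, in its equivalent form for measures (see \cite{BGVV}), says that a log-concave density $f$ on $\R^k$ with covariance matrix $A$ satisfies
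\begin{equation}\label{eq:slicing}
\sup f\ls C^k(\det A)^{-1/2}.
\end{equation}
Let $Y$ be an isotropic log-concave vector. The Kannan--Lov\'asz--Simonovits conjecture, settled by Bizeul, Klartag and Lehec \cite{BKL} and by Song and Zhang, gives
\begin{equation}\label{eq:KLS}
\Var f(Y)\ls C\|f\|_{\rm Lip}^2
\end{equation}
for every Lipschitz function $f$. Finally, Letwin \cite{Let}, extending an argument of Chen and Klartag \cite{CK}, proved that for every symmetric matrix $H$,
\begin{equation}\label{eq:quad}
\Var\langle HY,Y\rangle\ls8\|H\|_{\HS}^2
\end{equation}
(see also \cite[Appendix A]{Biz}). By duality, for every square integrable $\varphi$,
\begin{equation}\label{eq:dual}
\big\|\E\big[(\varphi(Y)-\E\varphi(Y))\,Y\otimes Y\big]\big\|_{\HS}^2\ls8\Var\varphi(Y).
\end{equation}

\subsection{Three lemmas}

The computation in the first lemma is familiar from work on thin shell estimates; compare \cite{EK} and \cite{BM}.

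\begin{lemma}\label{lem:path}
Let $\rho_t=e^{t\varphi-\psi(t)}\rho_0$, $0\ls t\ls T$, be log-concave measures, where $\psi(t)=\log\int e^{t\varphi}d\rho_0$ is finite near $[0,T]$. Then their covariance matrices $A_t$ satisfy
$$\|\log A_T\|_{\HS}\ls\|\log A_0\|_{\HS}+\int_0^T\sqrt{8\psi''(t)}\,dt .$$
\end{lemma}

\noindent{\it Proof.} If $b_t$ is the barycenter of $\rho_t$, then $A_t'=\int(\varphi-\psi'(t))(y-b_t)^{\otimes2}d\rho_t$. Applying (\ref{eq:dual}) to the isotropic image of $\rho_t$, we get $\|A_t^{-1/2}A_t'A_t^{-1/2}\|_{\HS}^2\ls8\psi''(t)$. Hence $u(t)=\tr(\log^2A_t)$ satisfies
$$u'=2\tr\big(\log A_t\cdot A_t^{-1/2}A_t'A_t^{-1/2}\big)\ls2\sqrt u\,\sqrt{8\psi''},$$
and the lemma follows by integration. $\hfill\Box$

\begin{lemma}\label{lem:split}
Let $\nu$ and $\rho$ be log-concave measures on $\R^n$, with $\nu$ isotropic, and let $A$ be the covariance matrix of $\rho$. Assume that $D(\rho\|\nu)\ls d$ and $\|\log A\|_{\HS}^2\ls d$. Then $A=A'+A''$, where $A',A''\succeq0$, $\|A'-I\|_{\HS}\ls C\sqrt d$, and the $k$-th largest eigenvalue of $A''$ is at most $Cd^2/k^2$ for every $k$.
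\end{lemma}

\noindent{\it Proof.} Let $a_1\gr\cdots\gr a_n$ be the eigenvalues of $A$. Let $f$ and $e^{-V}$ be the densities of the marginals of $\rho$ and $\nu$ on the span of the first $k$ eigenvectors, and set ${\cal H}=-\int f\log f$. By (\ref{eq:slicing}) and the entropy assumption,
$${\cal H}\gr k\log(\sqrt{a_k}/C)\qquad\hbox{and}\qquad\int Vf\ls d+{\cal H}.$$
Since $V$ is convex and the Gaussian maximizes entropy for a given covariance, we have $V(0)\ls\int Ve^{-V}\ls\frac k2\log(2\pi e)$. For $0<\alpha<1$, the inequality $V(\alpha y)\ls\alpha V(y)+(1-\alpha)V(0)$ then gives $\int e^{-\alpha V}\ls(C/\alpha)^k$. By Jensen's inequality,
$${\cal H}\ls\alpha\int Vf+\log\int e^{-\alpha V}\ls\alpha(d+{\cal H})+k\log(C/\alpha).$$
We choose $\alpha=k/(2k+d)\ls1/2$ and get
$$\frac{\cal H}{k}\ls\frac{1+\log(C/\alpha)}{1-\alpha}\ls\log(C'/\alpha).$$
Thus $a_k\ls C_1(1+d^2/k^2)$ with $C_1\gr1$. Set $A'=\min\{A,C_1\}$ and $A''=(A-C_1)_+$, in the sense of functional calculus. The bound for $A'$ follows from $|\min\{a,C_1\}-1|\ls C_1|\log a|$. $\hfill\Box$

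\begin{lemma}\label{lem:log}
If $\zeta$ is a real log-concave variable with mean $m>0$ and variance $s^2$, then $\E\log|\zeta|\gr\log m-Cs^2/m^2$.
\end{lemma}

\noindent{\it Proof.} Assume that $m=1$. Then $-\E\log|\zeta|=\E\phi(\zeta)$, where $\phi(w)=w-1-\log|w|$. For $|w|\gr1/2$ we have $\phi(w)\ls C(w-1)^2$. On $[-1/2,1/2]$ the function $\phi$ is integrable, and by (c) the density of $\zeta$ there is at most $Cs^{-1}e^{-c/s}\ls C's^2$. $\hfill\Box$

\section{Two estimates for tilted measures}

The first estimate will be used for small values of $q$.

\begin{proposition}\label{prop:power}
Let $Y$ be an isotropic log-concave vector, let $x\neq0$, and set $\zeta=\langle x,Y\rangle$. For every $q\gr2$ and every $\Sigma\succeq0$,
$$\big|\E\big[|\zeta|^{q-2}(\langle\Sigma Y,Y\rangle-\tr\Sigma)\big]\big|\ls C\big(\sqrt q\,\|\Sigma\|_{\HS}+q^2\|\Sigma\|\big)\,\E|\zeta|^{q-2}.$$
\end{proposition}

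\noindent{\it Proof.} Let $\nu$ be the law of $Y$ and $\psi(t)=\log\E[\zeta^t{\bf 1}_{\{\zeta>0\}}]$. For $t\gr0$ consider the log-concave measure $\rho_t=e^{-\psi(t)}\zeta^t{\bf 1}_{\{\zeta>0\}}\nu$, with barycenter $b_t$ and covariance matrix $A_t$.

By (c) we have $\rho_0\ls e\nu$. Therefore $|b_0|\ls C$, and (\ref{eq:dual}) with $\varphi=d\rho_0/d\nu$ gives $\|A_0-I\|_{\HS}\ls C$. The one-dimensional marginals of $\rho_0$ have densities bounded by an absolute constant, so $A_0\succeq cI$. It follows that $\|\log A_0\|_{\HS}\ls C$.

Set $s=q-2$. Since $\psi(t)-\log\Gamma(t+1)$ is concave, $\psi''(t)\ls\sum_{j\gr1}(t+j)^{-2}\ls2/(1+t)$, and Lemma \ref{lem:path} shows that $\|\log A_s\|_{\HS}^2\ls Cq$. Using the convexity of $\psi$ and then the same concavity, we get
$$D(\rho_s\|\nu)=s\psi'(s)-\psi(s)\ls\psi(2s)-2\psi(s)\ls-\psi(0)+\log\frac{\Gamma(2s+1)}{\Gamma(s+1)^2}\ls Cq .$$
From (c) and (\ref{eq:gibbs}), applied to $\varphi=c\langle u,\cdot\rangle$ with $|u|=1$, we also get $|b_s|\ls Cq$. Lemma \ref{lem:split} now yields
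\begin{align*}
\Big|\int\langle\Sigma y,y\rangle d\rho_s-\tr\Sigma\Big|
&\ls\|\Sigma\|_{\HS}\|A'-I\|_{\HS}+\|\Sigma\|(\tr A''+|b_s|^2)\\
&\ls C\big(\sqrt q\,\|\Sigma\|_{\HS}+q^2\|\Sigma\|\big).
\end{align*}
We multiply by $e^{\psi(s)}$ and add the corresponding inequality for $-x$. $\hfill\Box$

\medskip

For $Q\succeq0$ and $\xi\in\R^n$ we define
\begin{equation}\label{eq:Phi}
\Phi_Q(\xi)=\sup_{z\in\R^n}\ \log\int\exp\Big(\langle\xi,y\rangle-\tfrac12\langle Q(y-z),y-z\rangle\Big)d\nu(y).
\end{equation}
The second estimate shows that removing the Gaussian factor costs essentially $\frac12\tr Q$, however large $\xi$ is.

\begin{proposition}\label{prop:remove}
There is an absolute constant $\beta_1>0$ with the following property. If $\nu$ is a compactly supported isotropic log-concave measure and $0\preceq Q\preceq\eps^2I$, where $0<\eps\ls1$, then for every $\xi\in\R^n$,
$$\Lambda_\nu\Big(\frac{\xi}{1+\beta_1\eps}\Big)\ls\Phi_Q(\xi)+\Big(\frac12+C\eps\Big)\tr Q .$$
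\end{proposition}

\noindent{\it Proof.} Set $\theta=\xi/(1+\beta_1\eps)$. Let $b$ and $A$ be the barycenter and the covariance matrix of $\rho=e^{\langle\theta,\cdot\rangle-\Lambda_\nu(\theta)}\nu$, and let $m=\langle\theta,b\rangle$. If $\psi(t)=\Lambda_\nu(t\theta)$, then $m=\psi'(1)=\int_0^1\psi''$. Lemma \ref{lem:path} and the Cauchy--Schwarz inequality give $\|\log A\|_{\HS}^2\ls8m$. Also, $D(\rho\|\nu)=m-\Lambda_\nu(\theta)\ls m$. We may therefore write $A=A'+A''$ as in Lemma \ref{lem:split}, with $d=8m$.

We bound the supremum in (\ref{eq:Phi}) from below by averaging the integral over a Gaussian vector $z$ with mean $b$ and covariance matrix $A''$. If $V=Q^{1/2}A''Q^{1/2}$, then
$$\E_z\,e^{-\frac12\langle Q(y-z),y-z\rangle}=\det(I+V)^{-1/2}\exp\Big(-\tfrac12\big|(I+V)^{-1/2}Q^{1/2}(y-b)\big|^2\Big).$$
Since $e^{\langle\xi,y\rangle}d\nu=e^{\Lambda_\nu(\theta)+\beta_1\eps\langle\theta,y\rangle}d\rho$, Jensen's inequality with respect to $\rho$ gives
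\begin{align*}
\Phi_Q(\xi)&\gr\Lambda_\nu(\theta)+\beta_1\eps m-\tfrac12\log\det(I+V)-\tfrac12\tr\big((I+V)^{-1}(Q^{1/2}A'Q^{1/2}+V)\big)\\
&\gr\Lambda_\nu(\theta)+\beta_1\eps m-\tfrac12\tr(QA')-\log\det(I+V),
\end{align*}
where we used $v/(1+v)\ls\log(1+v)$. As $\|Q\|_{\HS}^2\ls\eps^2\tr Q$, we have
$$\tr(QA')\ls\tr Q+C\|Q\|_{\HS}\sqrt m\ls\tr Q+C\eps(\tr Q+m).$$
Moreover, since $\int_0^\infty\log(1+u^2/x^2)\,dx=\pi u$ for $u\gr0$,
$$\log\det(I+V)\ls\log\det(I+\eps^2A'')\ls\sum_{k\gr1}\log\Big(1+\frac{C\eps^2m^2}{k^2}\Big)\ls C'\eps m .$$
These constants do not depend on $\beta_1$. If $\beta_1$ is large enough, the terms containing $m$ have a nonnegative sum, and the result follows. $\hfill\Box$

\section{The two localization processes}

In this section $\mu$ and $\nu$ are compactly supported isotropic log-concave measures on $\R^n$, $p\gr2$ is an integer, and $(W_t)$ is a standard Brownian motion in $\R^n$.

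We first recall stochastic localization with a control (see \cite{El}, \cite{LV}). Given a bounded progressively measurable matrix process $U_t$, let $\theta_0=0$, $Q_0=0$ and
\begin{equation}\label{eq:SDE}
d\theta_t=U_t\,dW_t+U_tU_t^Tb_t\,dt,\qquad dQ_t=U_tU_t^Tdt .
\end{equation}
Here $b_t$ and $B_t$ denote the barycenter and the covariance matrix of the log-concave measure
$$\nu_t=f_t\nu,\qquad f_t(y)={\cal Z}_t^{-1}\exp\big(\langle\theta_t,y\rangle-\tfrac12\langle Q_ty,y\rangle\big).$$
They are bounded smooth functions of $(\theta_t,Q_t)$. The control may depend on $(\theta_t,Q_t)$: if it is bounded, and locally Lipschitz in these variables uniformly in time and in the sample point, then (\ref{eq:SDE}) has a unique solution. It\^o's formula gives
\begin{equation}\label{eq:Ito1}
d\log{\cal Z}_t=\langle b_t,U_tdW_t\rangle+\tfrac12|U_t^Tb_t|^2dt,\qquad df_t(y)=f_t(y)\langle y-b_t,U_tdW_t\rangle .
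\end{equation}
Consequently $\E\nu_t=\nu$ and
\begin{equation}\label{eq:Ito2}
db_t=B_tU_tdW_t,\qquad dB_t=\int(y-b_t)^{\otimes2}\langle y-b_t,U_tdW_t\rangle d\nu_t-B_tU_tU_t^TB_t\,dt .
\end{equation}
If we set $N_t=B_t^{1/2}U_tU_t^TB_t^{1/2}$, then It\^o's formula for $f_t\log f_t$ also gives
\begin{equation}\label{eq:entropy}
\E D(\nu_t\|\nu)=\tfrac12\,\E\int_0^t\tr N_s\,ds .
\end{equation}
Part (i) of the next lemma is Eldan's estimate \cite{El}, combined with (\ref{eq:quad}).

\begin{lemma}\label{lem:loc}
Assume that $U_t$ is bounded and $N_t\preceq\sigma I$ on $[0,T]$. Then, for $t\ls T$ and $L\gr1$:
\begin{enumerate}
\item[{\rm (i)}] $\E\tr B_t^p\ls ne^{4\sigma p^2t}$.
\item[{\rm (ii)}] $\E\|B_t-I\|_{\HS}^2\ls\E\int_0^t\big(9L^2\tr N_s+16\sigma L^{2-p}\tr B_s^p\big)ds$.
\item[{\rm (iii)}] The process $\xi_t=\theta_t-Q_tb_t$ satisfies $d\xi_t=(I-Q_tB_t)U_tdW_t$ and $\E\,\Phi_{Q_t}(\xi_t)\ls0$.
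\end{enumerate}
\end{lemma}

\noindent{\it Proof.} All the stochastic integrals below have bounded integrands. We omit the index $t$ and use an orthonormal basis of eigenvectors of $B$, with eigenvalues $a_i$. Let $\widetilde Y$ have the law of $B^{-1/2}(y-b)$ under $\nu_t$, and set $T_{ij}=\E[\widetilde Y_i\widetilde Y_j\widetilde Y]\in\R^n$. By (\ref{eq:dual}),
$$\sum_j|T_{ij}|^2\ls8\quad\hbox{for every }i,\qquad\sum_{i,j}\langle NT_{ij},T_{ij}\rangle\ls8\tr N .$$
The martingale part of $dB_{ij}$ is $\sqrt{a_ia_j}\langle T_{ij},B^{1/2}UdW\rangle$. Hence the drift of $\tr B^p$ equals
$$-p\tr(B^pN)+\frac p2\sum_{l=1}^{p-1}\sum_{i,j}a_i^la_j^{p-l}\langle NT_{ij},T_{ij}\rangle .$$
Since $a_i^la_j^{p-l}\ls\frac lpa_i^p+\frac{p-l}pa_j^p$, this is at most $4\sigma p^2\tr B^p$. Gronwall's lemma gives (i).

In the same way, the drift of $\|B-I\|_{\HS}^2$ equals
$$2\tr((B-B^2)N)+\sum_{i,j}a_ia_j\langle NT_{ij},T_{ij}\rangle .$$
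We obtain (ii) from $B-B^2\preceq I/4$ and $a_ia_j\ls L^2+L^{2-p}(a_i^p+a_j^p)$.

The formula for $d\xi_t$ follows from (\ref{eq:SDE}) and (\ref{eq:Ito2}). The function of $z$ that is maximized in (\ref{eq:Phi}) is concave, by Pr\'ekopa's theorem. For $(\xi,Q)=(\xi_t,Q_t)$ we have $\xi_t+Q_tb_t=\theta_t$, so its gradient at $z=b_t$ is $\int Q_t(y-b_t)\,d\nu_t=0$. Thus the supremum is attained at $b_t$, and
$$\Phi_{Q_t}(\xi_t)=\log{\cal Z}_t-\tfrac12\langle Q_tb_t,b_t\rangle .$$
This process starts at $0$. By (\ref{eq:Ito1}) and (\ref{eq:Ito2}), its drift is
$$\tfrac12|U^Tb|^2-\tfrac12|U^Tb|^2-\tfrac12\tr(QBUU^TB)\ls0 .$$
This proves (iii). $\hfill\Box$

\medskip

We first localize $\mu$. The martingale representation follows the idea of \cite{EL}. An approximation with an exponentially small remainder, formulated in terms of the convex order, appears in \cite{Br}. We need a pointwise bound for the diffusion matrix, so we give a proof.

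\begin{proposition}\label{prop:mart}
There exist a random vector $X$ with law $\mu$ and a martingale $M_t=\int_0^tS_s\,dW_s$, $0\ls t\ls1$, such that $\Sigma_t=S_tS_t^T$ and $r_t=\int_0^t\tr\Sigma_s\,ds$ satisfy
$$\Sigma_t\preceq\beta_2pI,\qquad\E|X-M_1|^2\ls Cne^{-2p},\qquad\E r_1\ls n,\qquad\E|r_1-n|\ls C(\sqrt{pn}+ne^{-p}),$$
where $\beta_2\gr1$ is an absolute constant. In particular, $\E\int_0^1\|\Sigma_t\|_{\HS}^2dt\ls\beta_2pn$.
\end{proposition}

\noindent{\it Proof.} We apply (\ref{eq:SDE}) to $\mu$. On $[0,\frac12]$ we use $U_t=p^{-1/2}(I+B_t)^{-1/2}$. Then $N_t\preceq I/p$, so $\E\tr B_t^p\ls ne^{2p}$ by Lemma \ref{lem:loc}. Set $Q_*=Q_{1/2}$. The operator convexity of the inverse gives $Q_*^{-1}\preceq4p\int_0^{1/2}(I+B_t)\,dt$. Since $A\mapsto\tr A^p$ is monotone and convex on positive semidefinite matrices, $\E\tr Q_*^{-p}\ls n(Cp)^p$.

On $(\frac12,1)$ we use $U_t=Q_*^{1/2}/(\sqrt2(1-t))$, which is bounded away from $t=1$. Then $Q_t=Q_*/(2(1-t))$, and (a) gives $Q_*^{1/2}B_tQ_*^{1/2}\preceq2(1-t)I$. Squaring, we see that $B_tU_tU_t^TB_t\preceq2Q_*^{-1}$.

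The bounded martingale $b_t$ converges to a random vector $X$ as $t\to1$. Its law is $\mu$, because $\E\mu_t=\mu$ and $B_t\to0$. Thus $X=\int_0^1F_t\,dW_t$, where $F_t=B_tU_t$. On the first interval $F_tF_t^T\preceq B_t$, and on the second $F_tF_t^T\preceq2Q_*^{-1}$. Hence, for some $C_1\gr1$,
$$\E\tr(F_tF_t^T)^p\ls n(C_1p)^p\qquad\hbox{for all }t<1 .$$
Let $\beta_2=e^4C_1$, let $\Pi_t$ be the spectral projection of $F_tF_t^T$ corresponding to $[0,\beta_2p]$, and set $S_t=\Pi_tF_t$. Then $\Sigma_t\preceq\beta_2pI$, $\E r_1\ls\E|X|^2=n$, and
$$\E|X-M_1|^2=\E\int_0^1\tr\big((I-\Pi_t)F_tF_t^T\big)dt\ls(\beta_2p)^{1-p}n(C_1p)^p\ls Cne^{-2p}.$$
Finally, $|M_1|^2-r_1=2\int_0^1\langle M_t,dM_t\rangle$ has $L_2$-norm at most $2\sqrt{\beta_2pn}$. We also have $\E\big||X|^2-|M_1|^2\big|\ls Cne^{-p}$ by the Cauchy--Schwarz inequality, and $\E\big||X|^2-n\big|\ls\sqrt{8n}$ by (\ref{eq:quad}). These three estimates give the bound for $\E|r_1-n|$. $\hfill\Box$

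\medskip

Next we localize $\nu$ with the same Brownian motion, choosing the control so that $\xi_t$ follows $\lambda M_t$. From now on, $\theta_t,Q_t,b_t,B_t$ and $\xi_t$ refer to $\nu$.

\begin{proposition}\label{prop:steer}
There is an absolute constant $c_0>0$ with the following property. Let $X$ be as in Proposition $\ref{prop:mart}$, let $0<\lambda\ls c_0/p$, and set $\eps=2\lambda\sqrt{\beta_2p}$. Then $\lambda\ls\eps\ls1$, and there is a localization $(\nu_t)_{0\ls t\ls1}$ of $\nu$ such that:
\begin{enumerate}
\item[{\rm (i)}] $\E|\lambda^{-1}\xi_1-X|^2\ls Cne^{-2p}$ and $\E\tr B_1^p\ls ne^p$.
\item[{\rm (ii)}] $\E\Lambda_\nu\big(\xi_1/(1+\beta_1\eps)\big)\ls(\frac12+C\eps)\lambda^2n$.
\item[{\rm (iii)}] $\E D(\nu_1\|\nu)\ls(\frac12+C\eps)\lambda^2n$.
\item[{\rm (iv)}] $\E|\langle X,b_1\rangle-\lambda n|\ls C(\eps\lambda n+\eps\sqrt n+\lambda ne^{-p})$.
\end{enumerate}
\end{proposition}

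\noindent{\it Proof.} Let $L=e^5$. Fix a smooth function $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,L]$ and $0$ on $[2L,\infty)$. We define
$$P_t=\chi(B_t),\qquad J_t=(I-Q_tB_tP_t)^{-1},\qquad U_t=\lambda P_tJ_tS_t .$$
Note that $\|B_tP_t\|\ls2L$. As long as $\|Q_t\|\ls1/(4L)$, the control is well defined and locally Lipschitz in $(\theta_t,Q_t)$, and $\|J_t\|\ls2$. Therefore
\begin{equation}\label{eq:bounds}
U_tU_t^T\preceq\eps^2P_t^2,\qquad Q_t\preceq\eps^2I,\qquad\|J_t-I\|\ls C\eps^2,\qquad N_t\preceq2L\eps^2I .
\end{equation}
We choose $c_0$ so small that $8Lp\eps^2\ls1$; this is possible because $p\eps^2\ls4\beta_2c_0^2$. Then $\|Q_t\|$ never reaches $1/(4L)$ on $[0,1]$, so the process exists on the whole interval. Lemma \ref{lem:loc}(i), with $\sigma=2L\eps^2$, gives
\begin{equation}\label{eq:rank}
\E\tr B_t^p\ls ne^p,\qquad\E\,{\rm rank}(I-P_t)\ls L^{-p}\,\E\tr B_t^p\ls ne^{-4p}.
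\end{equation}
Since $\tr N_t=\lambda^2\|B_t^{1/2}P_tJ_tS_t\|_{\HS}^2\ls C\lambda^2\tr\Sigma_t$, Lemma \ref{lem:loc}(ii) gives
\begin{equation}\label{eq:BHS}
\E\|B_t-I\|_{\HS}^2\ls C\lambda^2n+C\lambda^2pne^{-4p}\ls C'\lambda^2n .
\end{equation}
Also, by (\ref{eq:bounds}),
\begin{equation}\label{eq:trQ}
\E\tr Q_1=\E\int_0^1\|U_t\|_{\HS}^2dt\ls(1+C\eps^2)\lambda^2\,\E r_1\ls(1+C\eps^2)\lambda^2n .
\end{equation}

\smallskip

\noindent{\it Proof of} (i): We have $(I-Q_tB_t)P_tJ_t=I-(I-P_t)J_t$. By Lemma \ref{lem:loc}(iii),
$$\lambda^{-1}\xi_1=M_1-\int_0^1(I-P_t)J_tS_t\,dW_t .$$
By (\ref{eq:rank}), the second moment of the last integral is at most $4\beta_2pne^{-4p}$. It remains to use the bound for $\E|X-M_1|^2$.

\smallskip

\noindent{\it Proof of} (ii): Apply Proposition \ref{prop:remove} to $(\xi_1,Q_1)$ and take expectations, using Lemma \ref{lem:loc}(iii) and (\ref{eq:trQ}).

\smallskip

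\noindent{\it Proof of} (iii): Since $\|U_t\|\ls\eps$, we have $\tr N_t\ls\|U_t\|_{\HS}^2+\eps\|B_t-I\|_{\HS}\|U_t\|_{\HS}$. We insert this into (\ref{eq:entropy}) and use the Cauchy--Schwarz inequality with (\ref{eq:BHS}) and (\ref{eq:trQ}).

\smallskip

\noindent{\it Proof of} (iv): By It\^o's formula,
$$\langle M_1,b_1\rangle=\int_0^1\langle b_t,S_tdW_t\rangle+\int_0^1\langle M_t,B_tU_tdW_t\rangle+\lambda\int_0^1\tr(B_tP_tJ_t\Sigma_t)\,dt .$$
We have $\|B_tU_t\|\ls C\eps$ and $\|B_tU_t\|_{\HS}^2\ls C\lambda^2\tr\Sigma_t$. In particular $\E|b_t|^2\ls C\lambda^2n$, while $\E|M_t|^2\ls n$. So both stochastic integrals have $L_2$-norm at most $C\eps\sqrt n$. Since $|a\chi(a)-1|\ls|a-1|$ for $a>0$,
$$|\tr(B_tP_tJ_t\Sigma_t)-\tr\Sigma_t|\ls\|B_t-I\|_{\HS}\|\Sigma_t\|_{\HS}+C\eps^2\tr\Sigma_t .$$
The expected integral of the right hand side is at most $C\lambda\sqrt n\sqrt{pn}+C\eps^2n\ls C'\eps n$. To conclude, note that $\lambda\E|r_1-n|\ls C(\eps\sqrt n+\lambda ne^{-p})$ and $\E|\langle X-M_1,b_1\rangle|\ls C\lambda ne^{-p}$. $\hfill\Box$

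\section{Sharp estimates for $I_1(\mu,Z_q^{\circ}(\nu))$}

Let $\mu,\nu,q$ and $\ell$ be as in Theorem \ref{th:3}. We may assume that the measures have compact support. Indeed, if we condition them on large balls and then make them isotropic, both $I_1(\mu,Z_q^{\circ}(\nu))$ and $R(Z_q(\nu))$ converge to their original values. Throughout this section,
$$h=h_{Z_q(\nu)},\qquad R=R(Z_q(\nu)),\qquad p=4\lceil\ell\rceil,$$
and $X,M_t$ are given by Proposition \ref{prop:mart}. Thus $I_1(\mu,Z_q^{\circ}(\nu))=\E h(X)$, and $h$ is $R$-Lipschitz. By the definition of $\ell$ and (\ref{eq:radius}),
\begin{equation}\label{eq:p}
R\ls Cq,\qquad R\sqrt n\,e^{-p}\ls q,\qquad e^{-p}\ls C\sqrt{q/n}.
\end{equation}
Hence, if $f$ is $R$-Lipschitz and $\E|X'-X|^2\ls Cne^{-2p}$, then (\ref{eq:KLS}) gives
\begin{equation}\label{eq:conc}
\big(\E|f(X')-\E f(X)|^2\big)^{1/2}\ls Cq .
\end{equation}
This applies to $X'=X$, to $X'=M_1$ and to $X'=\lambda^{-1}\xi_1$.

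\begin{proposition}\label{prop:upper}
If $0<\lambda\ls\min\{\sqrt{q/n},\,c_0/p\}$, then
$$\E h(X)\ls\frac{q}{\sqrt e\,\lambda}\Big(1+C\lambda\sqrt p+\frac Cq\Big).$$
\end{proposition}

\noindent{\it Proof.} Let $h_{\pm}(x)=\|\langle\pm x,\cdot\rangle_+\|_{L_q(\nu)}$. These functions are positively homogeneous and $R$-Lipschitz. From $u_+^q\ls(q/e)^qe^u$ and $\Lambda_\nu\gr0$ we get
$$\log_+\big(eh_+(\theta)/q\big)\ls\Lambda_\nu(\theta)/q\qquad\hbox{for all }\theta\in\R^n .$$
We substitute $\theta=\xi_1/(1+\beta_1\eps)$ and take expectations. By (\ref{eq:conc}), replacing $h_+(\xi_1)$ by $\lambda\E h_+(X)$ changes the expectation of the left hand side by at most $C\lambda$. Proposition \ref{prop:steer}(ii) then gives
$$\log_+\frac{e\lambda\,\E h_+(X)}{q(1+\beta_1\eps)}\ls\Big(\frac12+C\eps\Big)\frac{\lambda^2n}{q}+C\lambda\ls\frac12+C'\eps .$$
Thus $\E h_+(X)\ls(1+C\eps)q/(\sqrt e\lambda)$. Replacing $\mu$ by its reflection, we get the same bound for $\E h_-(X)$. Since $h\ls2^{1/q}\max\{h_+,h_-\}$, another application of (\ref{eq:conc}) shows that
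$$\E h(X)\ls2^{1/q}\big(\max\{\E h_+(X),\E h_-(X)\}+Cq\big).$$
The result follows, because $\lambda\ls\eps\simeq\lambda\sqrt p$ and $\eps\ls1$. $\hfill\Box$

\begin{proposition}\label{prop:lower}
If $\sqrt{q/n}\ls c_0/p$, then
$$\E h(X)\gr\sqrt{qn/e}\,\Big(1-C\sqrt{qp/n}-\frac Cq\Big).$$
\end{proposition}

\noindent{\it Proof.} We use Proposition \ref{prop:steer} with $\lambda=\sqrt{q/n}$, and set $a=\lambda n/e=\sqrt{qn}/e$. For every realization of $(X,\nu_1)$ with $\langle X,b_1\rangle>0$, inequality (\ref{eq:gibbs}) and Lemma \ref{lem:log} give
\begin{align*}
\log h(X)&\gr\int\log|\langle X,y\rangle|\,d\nu_1(y)-\frac{D(\nu_1\|\nu)}q\\
&\gr\log\langle X,b_1\rangle-C\frac{\langle B_1X,X\rangle}{\langle X,b_1\rangle^2}-\frac{D(\nu_1\|\nu)}q .
\end{align*}
It follows that
\begin{equation}\label{eq:low}
\log_+\frac{\langle X,b_1\rangle}a\ls\log_+\frac{h(X)}a+\frac{D(\nu_1\|\nu)}q+C\frac{\|B_1\|\,|X|^2}{qn}
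\end{equation}
when $\langle X,b_1\rangle>a$. Otherwise (\ref{eq:low}) is trivial.

We take expectations in (\ref{eq:low}). By Proposition \ref{prop:steer}(iv) and (\ref{eq:p}), the left hand side contributes at least $1-C\eps$. By (\ref{eq:conc}), the first term on the right contributes at most $\log_+(\E h(X)/a)+C\lambda$. By Proposition \ref{prop:steer}(iii), the second contributes at most $\frac12+C\eps$. For the third we use $\E|X|^4\ls9n^2$ and $(\E\|B_1\|^2)^{1/2}\ls(\E\tr B_1^p)^{1/p}\ls en^{1/p}$, which give the bound $Cn^{1/p}/q$.

If $q\ls\sqrt n$, then $n^{1/p}\ls C$ by (\ref{eq:p}). If $q\gr\sqrt n$, then $n^{1/p}\ls n^{1/4}\ls q\lambda$. In both cases we conclude that
$$\log_+\frac{\E h(X)}a\gr\frac12-C\Big(\eps+\frac1q\Big).$$
If the right hand side is positive, we exponentiate. If it is not, the proposition holds trivially with a larger constant. $\hfill\Box$

\medskip

The relative error $1/q$ comes from the passage between moments and the Laplace transform. For small $q$ we avoid it by following the $q$-th moment itself along the martingale.

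\begin{proposition}\label{prop:small}
If $q^3p\ls n$, then $|\E h(X)-m_q\sqrt n|\ls Cq\sqrt p$.
\end{proposition}

\noindent{\it Proof.} Let $Y$ have law $\nu$ and let $g$ be an independent standard Gaussian variable. For $x\in\R^n$ and $s\gr0$ we set
$$\zeta=\langle x,Y\rangle+\sqrt s\,g,\qquad H(x,s)=(\E|\zeta|^q)^{2/q}.$$
Then $H(x,0)=h(x)^2$ and $H(0,s)=m_q^2s$. For $s>0$ the function $H$ is smooth, and
\begin{align*}
\partial_sH&=(q-1)H^{1-q/2}\,\E|\zeta|^{q-2},\\
\tfrac12\nabla_x^2H&=(q-1)H^{1-q/2}\,\E\big[|\zeta|^{q-2}Y\otimes Y\big]-(q-2)\big(\nabla_x\sqrt H\big)^{\otimes2}.
\end{align*}
H\"older's inequality gives $0\ls\partial_sH\ls q$, and the triangle inequality gives $|\nabla_x\sqrt H|\ls R\ls Cq$. We apply Proposition \ref{prop:power} to the isotropic log-concave vector $(Y,g)$ in $\R^{n+1}$ and the matrix $\Sigma\oplus0$. It shows that for every $\Sigma\succeq0$,
\begin{equation}\label{eq:heat}
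\big|\tfrac12\tr(\Sigma\nabla_x^2H)-(\tr\Sigma)\,\partial_sH\big|\ls C\big(q^{3/2}\|\Sigma\|_{\HS}+q^3\|\Sigma\|\big).
\end{equation}

Let $s_t=1+(n-r_t)_+$, so that $ds_t=-\tr\Sigma_t\,{\bf 1}_{\{r_t<n\}}dt$. We apply It\^o's formula to $H(M_t,s_t)$. The stochastic integral has mean zero, since $\nabla_xH$ grows at most linearly. From (\ref{eq:heat}) and Proposition \ref{prop:mart} we get
$$\big|\E H(M_1,s_1)-m_q^2(n+1)\big|\ls C\big(q^{3/2}\sqrt{pn}+q^3p\big)+q\,\E(r_1-n)_+ .$$
Also, $0\ls H(M_1,s_1)-h(M_1)^2\ls qs_1$. By (\ref{eq:p}) we have $\E|r_1-n|\ls C\sqrt{qpn}$, and by assumption $q^3p\ls q^{3/2}\sqrt{pn}$. Therefore
$$|\E h(M_1)^2-m_q^2n|\ls Cq^{3/2}\sqrt{pn}.$$
Dividing by $m_q\sqrt n\simeq\sqrt{qn}$, we obtain $|(\E h(M_1)^2)^{1/2}-m_q\sqrt n|\ls Cq\sqrt p$. Finally, $|(\E h(M_1)^2)^{1/2}-\E h(X)|\ls Cq$ by (\ref{eq:conc}). $\hfill\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{th:3}}. Note that $p\simeq\ell$. Part (i) is Proposition \ref{prop:upper} with $\lambda=\min\{\sqrt{q/n},c_0/p\}$.

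For (ii), we choose $c$ so that $q\ell^2\ls cn$ implies $\sqrt{q/n}\ls c_0/p$. By Stirling's formula, $m_q=\sqrt{q/e}\,(1+O(1/q))$. Hence Proposition \ref{prop:upper} with $\lambda=\sqrt{q/n}$ and Proposition \ref{prop:lower} give
$$|\E h(X)-m_q\sqrt n|\ls C\big(q\sqrt p+\sqrt{n/q}\big).$$
This proves (ii) when $q^3p\gr n$. The remaining case is Proposition \ref{prop:small}. $\hfill\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{th:1}}. We apply Theorem \ref{th:3} to $\mu=\nu=\mu_K$. By (\ref{eq:radius}) we have $\ell\ls\log(e+C\sqrt n)\ls C'\log n$. Both assertions follow from (\ref{eq:scale}) and $m_q\simeq\sqrt q$. $\hfill\Box$

\begin{remark}{\rm We do not know whether the factor $\sqrt\ell$ in the error term of Theorem \ref{th:3}(ii) is necessary.}
\end{remark}

\section{The dependence on the diameter}

\noindent{\bf Proof of Theorem \ref{th:2}}. If $K\in{\cal K}_n(\gamma)$, then $R(Z_q(\mu_K))\ls\gamma\sqrt n$, and so
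$$\ell\ls\log(e+\gamma n/q)\ls\log\gamma+\log(e+n/q).$$
Since $q\log(e+n/q)\ls C\sqrt{qn}$, Theorem \ref{th:3}(i) gives the upper bound in (\ref{eq:sup}). If $q\ls cn/\log^2\gamma$ with $c$ small enough, then the assumption of Theorem \ref{th:3}(ii) is satisfied, and we get the last assertion of the theorem.

We turn to the lower bound in (\ref{eq:sup}). By \cite[Proposition 3.2]{GPV}, every isotropic convex body satisfies $I_1(K,Z_q^{\circ}(K))\gr c\sqrt{qn}$ for $2\ls q\ls n$, and by (\ref{eq:slicing}) we have $L_K\simeq1$. This settles the case where $\gamma$ is bounded by an absolute constant. It remains to find, for large $\gamma$, a body $K\in{\cal K}_n(\gamma)$ with $I_1(K,Z_q^{\circ}(K))\gr cq\log\gamma$.

Let $r=c_1\gamma$, where $0<c_1\ls1/2$. Then $r\ls\sqrt n$, and we may assume that $r$ is large. Writing $B_1^n$ and $B_2^n$ for the unit balls of $\ell_1^n$ and $\ell_2^n$, we set
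$$T=nB_1^n\cap r\sqrt nB_2^n,\qquad K=|T|^{-1/n}T .$$
The body $K$ is isotropic, since it is invariant under permutations and sign changes of the coordinates. From $[-1,1]^n\subseteq T\subseteq nB_1^n$ we get $2\ls|T|^{1/n}\ls2e$. In particular, $K\in{\cal K}_n(\gamma)$ if $c_1$ is a small enough absolute constant.

Let $k=\lceil n/r^2\rceil\ls2n/r^2$, and let $\|x\|_{(k)}$ be the average of the $k$ largest numbers among $|x_1|,\ldots,|x_n|$. Every vector with $k$ coordinates equal to $\pm n/k$ and the rest equal to $0$ belongs to $T$. Hence $h_T(x)\gr n\|x\|_{(k)}$. If $Z$ is uniformly distributed in $nB_1^n$, the inclusion $Z_q(K)\supseteq c\frac qnK$ gives
\begin{equation}\label{eq:ex}
I_1(K,Z_q^{\circ}(K))\gr cq\,\E\big[\|Z\|_{(k)}{\bf 1}_{\{Z\in T\}}\big].
\end{equation}
Let ${\cal E}$ have density $2^{-n}e^{-\|x\|_1}$. Integration in polar coordinates shows that
$$\E\|Z\|_{(k)}=\frac n{n+1}\,\E\|{\cal E}\|_{(k)}\qquad\hbox{and}\qquad\E|Z|^2\ls\E|{\cal E}|^2=2n .$$
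Choose $k$ disjoint blocks of $\lfloor n/k\rfloor$ coordinates. The expected maximum of $|{\cal E}_i|$ over one block equals $\sum_{j\ls\lfloor n/k\rfloor}1/j\gr\log(n/k)$. Therefore $\E\|Z\|_{(k)}\gr\frac12\log(r^2/2)$. On the other hand, ${\mathbb P}(Z\notin T)\ls2/r^2$ by Markov's inequality. The Cauchy--Schwarz inequality and (b) give
$$\E\big[\|Z\|_{(k)}{\bf 1}_{\{Z\notin T\}}\big]\ls\frac Cr\,\E\|Z\|_{(k)}\ls\frac12\,\E\|Z\|_{(k)} .$$
Going back to (\ref{eq:ex}), we conclude that $I_1(K,Z_q^{\circ}(K))\gr cq\log\gamma$. $\hfill\Box$

\begin{remark}{\rm Theorem \ref{th:2} determines the quantities that were left open in the reduction of \cite{GPV}. For $K\in{\cal K}_n(\gamma)$ and $2\ls q\ls n$, the hypothesis $I_1(K,Z_q^{\circ}(K))\ls\rho nL_K^2$ holds automatically when $q\ls cn/\log\gamma$. The largest value over ${\cal K}_n(\gamma)$ of the maximum in (\ref{eq:GPV}) is of order $1+\sqrt{q/n}\log\gamma$. In particular, the parameters $B(q)$ and $\Gamma(q)$ in \cite[Theorems 5.11 and 6.4]{GPV}, which are defined through classes of bodies with $\gamma\simeq1$, are of order $1$ for every $q$ for which they are defined.}
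\end{remark}

\end{document}
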